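\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{condA}{Condition $\mathfrak A$}
\newtheorem*{condB}{Condition $\mathfrak B$}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}
\title[Infinite rank-based SDEs]{Strong solutions of infinite rank-based stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
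We consider infinitely many Brownian particles on the line, labelled by $\mathbb N$ or $\mathbb Z$, in which the particle of rank $k$ has drift $g_k$. For every bounded sequence $(g_k)$, we prove strong existence and pathwise uniqueness whenever the initial positions satisfy $\sum_i e^{-\alpha x_i^2}<\infty$ for all $\alpha>0$. No global solution exists otherwise. The drifts need not be monotone, square summable or eventually constant. The proof rests on a stability estimate for $N$ particles whose constant is polynomial in $N$. It combines a maximum principle for permutation invariant forms with stochastic sewing at the critical exponent. As an application, the infinite system is simulated with strong order arbitrarily close to $1/2$ at almost linear cost.
\end{abstract}
\maketitle

\section{Introduction}

This article is concerned with strong solutions of infinite systems of Brownian particles which interact through their ranks. We study the stochastic differential equation (SDE)
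\begin{equation}\label{sde}
 dX^i_t=g_{r_i(X_t)}\,dt+dW^i_t,\quad X^i_0=x_i,\quad i\in I,\quad t\ge0.
\end{equation}
Here $I$ is $\mathbb N$ or $\mathbb Z$, the $W^i$ are independent standard Brownian motions, $r_i(X_t)$ is the rank of the $i$-th particle counted from the left, and $(g_k)_{k\in I}$ is a bounded sequence. The customary assumption on the initial positions is
\begin{equation}\label{gauss}
 \sum_{i\in I}e^{-\alpha x_i^2}<\infty\quad\text{for every }\alpha>0.
\end{equation}
It says that independent Brownian motions started from $x$ remain locally finite at all times.

Finite systems of this type come from stochastic portfolio theory \cite{BFK}, and they are strongly well posed by Veretennikov's theorem \cite{Ver}. Pal and Pitman \cite{PP} construct the infinite Atlas model, $g=(1,0,0,\dots)$, by a change of measure. Shkolnikov \cite{Shk} and Ichiba, Karatzas and Shkolnikov \cite{IKS} treat coefficients which are constant from some rank on, and the latter work obtains pathwise unique strong solutions. Under \eqref{gauss}, Sarantsev \cite[Section 3.1]{Sar} proves weak existence and uniqueness in law when the drifts are eventually constant or square summable. For bounded drifts he obtains a weak solution as a subsequential limit of finite systems, without uniqueness. Two-sided systems are studied in \cite{Sar2}.

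To our knowledge, strong existence and pathwise uniqueness for general bounded drifts have remained open. For eventually constant drifts, only finitely many particles feel the interaction during a bounded time interval. For a sequence such as $g_k=(-1)^k$, every collision changes the drifts and Girsanov's theorem does not apply. Moreover, \eqref{gauss} allows $e^{o(R^2)}$ particles in $[-R,R]$, so that errors can travel in from far away along chains of collisions.

Our main result, Theorem \ref{thm.main}, states that \eqref{sde} has a pathwise unique strong solution for every bounded $(g_k)$ if and only if \eqref{gauss} holds. It also shows that the finite truncations converge to this solution at a Gaussian rate. Behind it is Theorem \ref{thm.stab}: the solution of an $N$-particle system is Lipschitz in the initial condition with a constant which is polynomial in $N$. General estimates for bounded drifts only see the Euclidean norm of the drift, which is of order $\sqrt N$, and lead to constants which are exponential in $N$.

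\smallskip
Two neighbouring lines of work should be mentioned. The ordered particles solve a different equation, with collision local times, which is driven by Brownian motions indexed by rank. Banerjee, Budhiraja and Rudzis \cite{BBR} prove strong existence and pathwise uniqueness for that equation, also with asymmetric collisions, under conditions which make the chains of collisions finite; see \cite{BBR2} for two-sided systems. This does not give pathwise uniqueness for \eqref{sde}, because the Brownian motions indexed by rank depend on the solution of \eqref{sde}. Secondly, the regularization results of \cite{Zvo,Ver,Dav} have infinite-dimensional versions such as \cite{DFPR}. These require a drift with values in the Hilbert space, whereas the drift of \eqref{sde} belongs to $\ell^2$ only if $\sum g_k^2<\infty$.

\smallskip
The results are stated in Section \ref{sec.main}, and Section \ref{sec.prelim} collects the tools. Section \ref{sec.analytic} proves gradient estimates for finite systems, the main two of which are free of the dimension. Section \ref{sec.flow} turns them into stability estimates. The main theorems are proved in Section \ref{sec.proof}, and a numerical scheme is analysed in Section \ref{sec.app}.

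\section{Main results}\label{sec.main}

Let $I$ be a finite or infinite interval of integers. For $z\in\R^I$ and $i\in I$ we put
\begin{equation}\label{rank}
 r_i(z)=i+\#\{j\in I:j>i,\ z_j<z_i\}-\#\{j\in I:j<i,\ z_j>z_i\},
\end{equation}
provided that both sets are finite. Then $r_i(z)\in I$. For $I=\{1,\dots,N\}$ or $I=\mathbb N$ this is the usual rank, with ties broken by the labels. For $I=\mathbb Z$ the order determines the ranks only up to a shift. Formula \eqref{rank} is the choice which gives $r_i(z)=i$ for nondecreasing $z$ and keeps the ordered trajectories continuous.

\begin{condA}
The interval $I$ is infinite, the sequence $(x_i)_{i\in I}$ is nondecreasing, and $G:=\sup_{k\in I}|g_k|$ is finite.
\end{condA}

\begin{condB}
The sequence $(x_i)_{i\in I}$ satisfies \eqref{gauss}.
\end{condB}

The monotonicity of $x$ only fixes the labels.

\begin{definition}
A solution of \eqref{sde} consists of a filtered probability space, independent $(\cF_t)$-Brownian motions $W^i$, and continuous adapted processes $X^i$, $i\in I$. We require that, almost surely, the ranks $r_i(X_t)$ are defined for all $i$ and almost all $t$, and that \eqref{sde} holds in integral form. The solution is strong if $X$ is adapted to the completed filtration of $W$.
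\end{definition}

For $R>0$ let $I_R=\{i\in I:|x_i|\le R\}$ and $N_R=\#I_R$. Since $N_R\le e^{\alpha R^2}\sum_i e^{-\alpha x_i^2}$, Condition $\mathfrak B$ gives
\begin{equation}\label{NR}
 \log N_R=o(R^2)\quad\text{as }R\to\infty.
\end{equation}
Let $X^R$ be the strong solution of the finite system obtained by replacing $I$ with $I_R$ in \eqref{sde} and \eqref{rank}. It is driven by the same Brownian motions.

\begin{theorem}\label{thm.main}
Assume Condition $\mathfrak A$.

(i) If Condition $\mathfrak B$ holds, then \eqref{sde} has a strong solution $X$, and pathwise uniqueness and uniqueness in law hold. For every $T>0$ there is $c=c(G,T)>0$ such that, for every $i\in I$ and all sufficiently large $R$,
\begin{equation}\label{trunc}
 \E\sup_{t\le T}|X^i_t-X^{R,i}_t|\le e^{-cR^2}.
\end{equation}

(ii) If Condition $\mathfrak B$ fails, then \eqref{sde} has no solution on $[0,\infty)$.
\end{theorem}

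\begin{theorem}\label{thm.stab}
Let $I=\{1,\dots,N\}$ with $N\ge2$, let $|g_k|\le G$ for all $k$, and let $X(x)$ be the solution of \eqref{sde} started from $x\in\R^N$. There is an absolute constant $C$ such that
\[
 \big(\E|X_t(x)-X_t(y)|^2\big)^{1/2}\le 2N^{CG^2t}|x-y|
 \quad\text{for all }x,y\in\R^N,\ t\ge0,
\]
where $|\cdot|$ is the Euclidean norm.
\end{theorem}

\begin{remark}
For $I=\mathbb N$, Condition $\mathfrak B$ holds if $x_k/\sqrt{\log k}\to\infty$. This covers independent exponential gaps whose rates grow at most linearly in $k$, because then $\liminf x_k/\log k>0$ almost surely. The stationary gap laws of Sarantsev and Tsai \cite{ST} are of this form.
\end{remark}

\begin{remark}
Our proof uses that all particles have the same volatility. We do not know whether the constant in Theorem \ref{thm.stab} can be taken independent of $N$.
\end{remark}

We now describe the method. The drift of a finite system does not change when particles which are about to collide are translated together. Derivatives of the Zvonkin transform in such directions solve a regular equation. The remaining directions separate two colliding particles. There the derivative is small, because the two particles are exchangeable once they have met. A maximum principle combines these two facts into gradient bounds which are uniform in $N$.

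These bounds show that the derivative $D$ of the flow satisfies $|\E_s(D_t-D_s)|\les(t-s)^{1/2}|D_s|$. The exponent $1/2$ is critical for stochastic sewing, and each dyadic scale contributes the same amount. We show that only $O(\log N)$ scales matter. Adding up their contributions would give a Lipschitz constant of order $\exp(Ct\log^2N)$, which is too large under \eqref{gauss}. A square function estimate, obtained from the same maximum principle, replaces the number of scales by its square root and gives $\exp(Ct\log N)$. Finally, exponential weights show that a perturbation at distance $R$ is damped by $e^{-cR^2}$. By \eqref{NR}, this beats every power of $N_R$.

Several ingredients have well-known origins. The maximum principle is of the kind introduced by Hamilton \cite{Ham} for tensors, and the weights are used as in Davies' method \cite{Davies}. Stochastic sewing is due to L\^e \cite{Le}. Versions at critical exponents, in which one pays for a logarithmic number of scales, appear in \cite{ABLM,FHL} and \cite[Lemma 3.2]{LL}. The $L_2$ form used here is a variant of the dyadic inequality of Peligrad and Utev \cite{PU}.

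\smallskip
\noindent\textbf{Convention.} If $G>0$, the process $GX_{t/G^2}$ solves \eqref{sde} with drifts $g_k/G$. We therefore assume from now on that $|g_k|\le1$. We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$ and $\E_s$ for the conditional expectation given $\cF_s$. The implicit constant in $\les$ is always absolute; in particular, it does not depend on $N$.

\section{Preliminaries}\label{sec.prelim}

In Sections \ref{sec.prelim}--\ref{sec.flow} we take $I=\{1,\dots,N\}$ with $N\ge2$, and $x$ denotes an arbitrary point of $\R^N$. We put $b^i(x)=g_{r_i(x)}$ and $\cL=\frac12\Delta+b\cdot\nabla$. The solution started from $x$ is $X(x)$, and its semigroup is $P_t$.

We use the following standard facts about bounded measurable drifts; see \cite[Chapter IV]{LSU}, \cite[Section 2.10]{Kry} and \cite{XXZZ}. Their constants depend on $N$, and they are only used qualitatively. Let $\mathcal W$ denote the functions which are locally in the parabolic Sobolev space $W^{1,2}_p$ for every $p<\infty$. It\^o's formula holds for these functions, and differential inequalities for them are understood almost everywhere. If $f$ is bounded and Borel on $[0,T]\times\R^N$, then $u_t=\int_0^tP_sf_{t-s}\,ds$ belongs to $\mathcal W$ and solves $(\partial_t-\cL)u=f$. Its gradient is bounded and continuous on $[0,T]\times\R^N$, and vanishes at $t=0$. If $f$ is bounded and Borel on $\R^N$, then $P_tf$ belongs to $\mathcal W$ for $t>0$, and $|\nabla P_tf|\le C_Nt^{-1/2}\sup|f|$ for $t\le1$. Applying It\^o's formula to $P_{r-s}f(X_s)$ gives
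\begin{equation}\label{LP}
 \E\int_0^r|\nabla P_{r-s}f(X_s)|^2ds\le\E f(X_r)^2 .
\end{equation}

\begin{lemma}\label{lem.hit}
Let $i\ne j$ and $\xi_t=\xi_0+W^i_t-W^j_t+\int_0^t\beta_r\,dr$, where $\xi_0\in\R$ and $\beta$ is progressive with $|\beta|\le2$. For $\gamma\in(0,1/2)$ and $0<s<s+\ell\le T$,
\[
 \PP(\xi_r=0\text{ for some }r\in[s,s+\ell])\le C_{\gamma,T}(\ell/s)^\gamma .
\]
In particular, $\PP(\xi_s=0)=0$.
\end{lemma}
\begin{proof}
If $\beta=0$, the density of $\xi_s$ is at most $s^{-1/2}$, and the expected range of $\xi$ over $[s,s+\ell]$ is $\les\ell^{1/2}$. This gives the bound with $\gamma=1/2$. The general case follows from Girsanov's theorem and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem.D}
For $x,h\in\R^N$ there is a continuous adapted process $D$ of finite variation, with $D_0=h$, such that
\[
 \eps^{-1}\big(X_t(x+\eps h)-X_t(x)\big)\to D_t\quad\text{in }L_p(\Omega)\text{ as }\eps\to0
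\]
for all $t\ge0$ and $p<\infty$. The total variation of $D$ over $[s,t]\subset[0,1]$ has $L_p(\Omega)$-norm at most $C_{N,p}|h|(t-s)^{1/2}$.
\end{lemma}
\begin{proof}
We use the main theorem of Aryasova and Pilipenko \cite{AP}. It assumes that $b$ is bounded and that its distributional derivatives are measures whose total variations $\nu$ are in the Kato class. This means that
\[
 \sup_x\int_0^t\int p_s(x-y)\,\nu(dy)\,ds\to0\quad\text{as }t\to0,
\]
where $p_s$ is the heat kernel. It asserts that the difference quotients converge in every $L_p(\Omega)$ to the solution of $D_t=h+\int_0^tdA_s\,D_s$. Here $A$ is the matrix of continuous additive functionals of $X$ associated with $\nabla b$.

In our case $\nu$ is bounded by a multiple of the surface measure of the hyperplanes $\{x_i=x_j\}$, so the above supremum is at most $C_N\sqrt t$. By the Gaussian upper bound for the transition density of $X$, the expected variation of $A$ over $[0,t]$ is also at most $C_N\sqrt t$ for $t\le1$, uniformly in the starting point. By Khasminskii's lemma, the variation of $A$ over $[s,t]$ has all exponential moments, and its $L_p(\Omega)$-norm is at most $C_{N,p}(t-s)^{1/2}$. Gr\"onwall's inequality gives the last claim.
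\end{proof}

\begin{lemma}[Sewing in $L_2$]\label{lem.sew}
Let $Z$ be a continuous adapted process on $[s,t]$ with values in $\R^N$, bounded in $L_2(\Omega)$. Extend $Z$ and the filtration as constants to the left of $s$ and to the right of $t$. For $\ell>0$ put
\[
 \sigma(\ell)^2=\frac1\ell\int_\R\|Z_{r+\ell}-Z_r\|_2^2\,dr,\qquad
 \mu(\ell)^2=\frac1\ell\int_\R\|\E_r(Z_{r+\ell}-Z_r)\|_2^2\,dr .
\]
Then
\[
 \|Z_t-Z_s\|_2\les\limsup_{\ell\to0}\sigma(\ell)+\int_0^{2(t-s)}\mu(\ell)\frac{d\ell}\ell .
\]
\end{lemma}
\begin{proof}
Split an increment of length $2\ell$ at its midpoint and expand the square. In the cross term, condition the second half on the midpoint. This gives $\sigma(2\ell)^2\le\sigma(\ell)^2+\sigma(\ell)\mu(\ell)$, and hence $\sigma(2\ell)\le\sigma(\ell)+\mu(\ell)$. Let $2(t-s)\le\lambda\le4(t-s)$. Then $Z_{r+\lambda}-Z_r=Z_t-Z_s$ for all $r$ in an interval of length at least $\lambda/2$. Therefore
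\[
 2^{-1/2}\|Z_t-Z_s\|_2\le\sigma(\lambda)\le\limsup_{\ell\to0}\sigma(\ell)+\sum_{k\ge1}\mu(2^{-k}\lambda).
\]
We conclude by integrating with respect to $d\lambda/\lambda$.
\end{proof}

\section{Analysis of the transition operators}\label{sec.analytic}

Fix $\theta\ge1$ and a weight $w\in C^2(\R)$ such that
\begin{equation}\label{weight}
 0<\inf w\le\sup w<\infty,\qquad |w'|\le\theta w,\qquad |w''|\le\theta^2w .
\end{equation}
The choice $w\equiv1$, $\theta=1$ suffices for Theorem \ref{thm.stab}. For $x,h\in\R^N$ we put
\[
 |h|_x^2=\sum_iw(x_i)^2h_i^2,\qquad
 \psi(x)=\Big(\int_0^{x_i}w(y)\,dy\Big)_{i\le N},\qquad
 \rho(t)=\sqrt t+\theta^2t .
\]
By \eqref{weight}, for $y,z\in\R$ and each fixed $h$,
\begin{equation}\label{wbounds}
 w(y+z)\le e^{\theta|z|}w(y),\qquad \cL|h|_x^2\le4\theta^2|h|_x^2 .
\end{equation}
The object of this section is the vector field
\[
 U_t=P_t\psi-\psi=\int_0^tP_s\phi\,ds,\qquad
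 \phi^i(x)=w(x_i)b^i(x)+\tfrac12w'(x_i).
\]
It solves $(\partial_t-\cL)U=\phi$. We write $\nabla U$ for its Jacobian matrix, so that $\nabla U_t(x)h$ is the derivative of $U_t$ in the direction $h$.

\begin{theorem}\label{thm.U}
Let $x,h\in\R^N$ and $X=X(x)$.

(i) If $t\le\theta^{-2}$, then $|\nabla U_t(x)h|\les\rho(t)|h|_x$.

(ii) If $2L\le\theta^{-4}$, then
\[
 \E\int_0^L\int_0^L|\nabla U_\ell(X_s)h|^2\,\frac{d\ell}{\ell^2}\,ds\les L|h|_x^2 .
\]

(iii) If $\ell\le\theta^{-4}$, $s>0$ and $s+\ell\le\theta^{-2}$, then
\[
 \E|\nabla U_\ell(X_s)h|^2\les\ell\big(N(\ell/s)^{1/8}+\theta^4\ell\big)|h|_x^2 .
\]
\end{theorem}

Note that $\rho(\ell)\le2\sqrt\ell$ for $\ell\le\theta^{-4}$. If one inserted (i) into the left-hand side of (ii), the integral would diverge logarithmically.

\subsection{Tangent and normal directions}
Permutations $\pi$ act on $\R^N$ by permuting the coordinates. We have $b(\pi x)=\pi b(x)$ if $x$ has no ties, and $X$ spends no time at ties by Lemma \ref{lem.hit}. Hence $\pi X(x)$ has the law of $X(\pi x)$, and
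\begin{equation}\label{equiv}
 U_t(\pi x)=\pi U_t(x),\qquad \nabla U_t(\pi x)\pi h=\pi\nabla U_t(x)h .
\end{equation}
We call a real or complex vector $h$ \emph{tangent at $x$} if $h_i=h_j$ whenever $x_i=x_j$. Let $F(x)$ be the diagonal matrix with entries $w'(x_i)b^i(x)+\frac12w''(x_i)$. Then $|F(x)h|\le\frac32\theta^2|h|_x$.

\begin{lemma}\label{lem.tangent}
Let $h\in\R^N$ be tangent at $\bar x$. For some ball $B$ centred at $\bar x$, the function $v=\nabla U\,h$ belongs to $\mathcal W$ on $[0,T]\times B$, and satisfies there
\begin{equation}\label{veq}
 (\partial_t-\cL)v=Fh,\qquad (\partial_t-\cL)|v|^2\le2v\cdot Fh .
\end{equation}
\end{lemma}
\begin{proof}
Near $\bar x$, two coordinates which differ at $\bar x$ keep their order. The difference of two coordinates which agree at $\bar x$ is not changed by a translation along $h$. Hence $b(x+\eps h)=b(x)$ for $x$ near $\bar x$ and small $\eps$. The difference quotient of $U$ in the direction $h$ therefore solves the same equation as $U$ near $\bar x$, with zero initial value. Its right-hand side is the difference quotient of $\phi$, which converges boundedly to $Fh$. Local $W^{1,2}_p$ estimates allow us to let $\eps\to0$. The inequality follows from the chain rule.
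\end{proof}

\begin{lemma}\label{lem.normal}
If $i\ne j$, $x_i=x_j=y$ and $t\le\theta^{-2}$, then $|\nabla U_t(x)(e_i-e_j)|\les\rho(t)w(y)$.
\end{lemma}
\begin{proof}
Let $\pi$ be the transposition of $i$ and $j$, and let $z=x+\frac\eps2(e_i-e_j)$ with $\eps>0$. Then $z-\pi z=\eps(e_i-e_j)$, and by \eqref{equiv},
\[
 U_t(z)-U_t(\pi z)=\big(U^i_t(z)-U^j_t(z)\big)(e_i-e_j).
\]
So we have to bound $\eps^{-1}|U_t^i(z)-U_t^j(z)|$ as $\eps\to0$.

Let $X=X(z)$ and let $\tau$ be the first time at which $X^i=X^j$. By \eqref{equiv}, $U^i=U^j$ on the hyperplane $\{x_i=x_j\}$. The strong Markov property gives
\[
 U^i_t(z)-U^j_t(z)=\int_0^t\E\big[(\phi^i-\phi^j)(X_s)\one_{\{s<\tau\}}\big]ds .
\]
Put $\xi_s=\eps+W^i_s-W^j_s+2s$. Before $\tau$ we have $0<X^i-X^j\le\xi$. The midpoint of $X^i_s$ and $X^j_s$ is within $s+\frac12|W^i_s+W^j_s|$ of $y$. By \eqref{weight} and \eqref{wbounds}, on $\{s<\tau\}$,
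\[
 |(\phi^i-\phi^j)(X_s)|\le w(y)\,e^{\theta s+\theta|W^i_s+W^j_s|/2}\,e^{\theta\xi_s/2}(2+\theta^2\xi_s).
\]
The first exponential is independent of $\xi$, and its expectation is $\les1$. The reflection principle for the Brownian bridge gives
\[
 \PP\Big(\min_{[0,s]}\xi>0\,\Big|\,\xi_s\Big)=1-e^{-\eps\xi_s^+/s}\le\eps\xi_s^+/s .
\]
Hence, for $\eps^2\le s\le\theta^{-2}$,
\[
 \E\big[|(\phi^i-\phi^j)(X_s)|\one_{\{s<\tau\}}\big]
 \les w(y)\frac\eps s\,\E\big[\xi_s^+e^{\theta\xi_s/2}(2+\theta^2\xi_s^+)\big]
 \les\eps\,w(y)(s^{-1/2}+\theta^2).
\]
The times $s<\eps^2$ contribute $O(\eps^2)$, since $\phi$ is bounded. Integrating in $s$ completes the proof.
\end{proof}

\subsection{A maximum principle}
For a Hermitian matrix $Q$ and $h\in\mathbb C^N$ we write $Q[h]=\langle Qh,h\rangle$.

\begin{lemma}\label{lem.max}
Let $Q$ be a bounded continuous function from $[0,T]\times\R^N$ to the Hermitian $N\times N$ matrices, with $Q(0,\cdot)\le0$. Assume that
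\begin{itemize}
 \item[(a)] $Q(t,\pi x)[\pi h]=Q(t,x)[h]$ for every permutation $\pi$;
 \item[(b)] $Q(t,x)[e_i-e_j]\le0$ whenever $x_i=x_j$;
 \item[(c)] whenever $h$ is tangent at $\bar x$, there is a ball $B$ centred at $\bar x$ such that $Q[h]\in\mathcal W$ and $(\partial_t-\cL)Q[h]\le0$ on $[0,T]\times B$.
\end{itemize}
Then $Q\le0$. If $Q$ is real, it suffices to verify (a) and (c) for real $h$.
\end{lemma}
\begin{proof}
Let $\lambda(t,x)$ be the largest eigenvalue of $Q(t,x)$, and suppose that it is positive somewhere. Put $\chi(t,x)=(1+|x|^2)^{1/2}+Kt$, with $K$ so large that $(\partial_t-\cL)\chi\ge1$. For small $\eps>0$, the function $\lambda-\eps\chi$ attains a positive maximum at some point $(\bar t,\bar x)$, and $\bar t>0$. Let $h$ be a unit eigenvector of $Q(\bar t,\bar x)$ for the positive eigenvalue $\lambda(\bar t,\bar x)$.

Suppose that $\bar x_i=\bar x_j$ with $i\ne j$. By (a), $Q(\bar t,\bar x)$ commutes with the transposition of $i$ and $j$. It therefore preserves the line spanned by $e_i-e_j$, which is the eigenspace of this transposition for the eigenvalue $-1$. So $e_i-e_j$ is an eigenvector of $Q(\bar t,\bar x)$, and its eigenvalue is nonpositive by (b). Hence $h$ is orthogonal to $e_i-e_j$. This shows that $h$ is tangent at $\bar x$.

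The function $u=Q[h]-\eps\chi$ has a global maximum at $(\bar t,\bar x)$. By (c), it satisfies $(\partial_t-\cL)u\le-\eps$ on $[0,T]\times B$. Let $\tau$ be the minimum of $\bar t/2$ and the exit time of $X(\bar x)$ from a smaller concentric ball. It\^o's formula gives
\[
 \E u(\bar t-\tau,X_\tau(\bar x))\ge u(\bar t,\bar x)+\eps\E\tau>u(\bar t,\bar x),
\]
which is a contradiction. For real $Q$ we have $Q[h]=Q[\operatorname{Re}h]+Q[\operatorname{Im}h]$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem.sym}
The matrix $\nabla U_t(x)$ is symmetric.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem.max} to $Q=\pm\sqrt{-1}\,(\nabla U-\nabla U^{\mathsf T})$. Condition (a) follows from \eqref{equiv}, and (b) holds because $Q[h]=0$ for real $h$. Let $h$ be tangent at $\bar x$, with real part $h'$ and imaginary part $h''$. Both parts are tangent, and $Q[h]$ is a constant multiple of $h'\cdot\nabla U\,h''-h''\cdot\nabla U\,h'$. By \eqref{veq}, near $\bar x$ the operator $\partial_t-\cL$ maps this function to $h'\cdot Fh''-h''\cdot Fh'=0$. So (c) holds, and $Q\le0$ for both signs.
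\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.U}]
(i) Fix $T\le\theta^{-2}$. Let $\Lambda<\infty$ be the smallest number such that $|\nabla U_t(x)h|\le\Lambda|h|_x$ for all $t\le T$, $x$ and $h$. Consider the real quadratic form
\[
 Q(t,x)[h]=|\nabla U_t(x)h|^2-\big(K\rho(T)^2+3\theta^2\Lambda t\big)e^{4\theta^2t}|h|_x^2 .
\]
It satisfies (a) by \eqref{equiv}. By Lemma \ref{lem.normal}, it satisfies (b) for a suitable absolute constant $K$. Let $h$ be tangent. By \eqref{veq}, the operator $\partial_t-\cL$ applied to the first term gives at most $3\theta^2\Lambda|h|_x^2$. By \eqref{wbounds}, applied to the subtracted term it gives at least this amount. So (c) holds and $Q\le0$. Since $\theta^2T\le\rho(T)$, we obtain $\Lambda^2\le e^4(K\rho(T)^2+3\rho(T)\Lambda)$. Hence $\Lambda\les\rho(T)$.

\smallskip
(ii) Let $t\le2L\le\theta^{-4}$, fix $\eta>0$, and write $v_\ell=\nabla U_\ell\,h$. By (i), $|v_\ell(x)|\les\sqrt\ell\,|h|_x$ for $\ell\le2L$. Define the quadratic forms
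\begin{gather*}
 q(t,x)[h]=\int_0^t\frac{|v_\ell(x)|^2}{(\ell+\eta)^2}\,d\ell,\qquad
 V(t,x)[h]=\int_0^t\frac{|v_\ell(x)|^2}{\ell+\eta}\,d\ell,\\
 \cS(t,x)[h]=\E\int_0^tq(t-s,X_s(x))[h]\,ds .
\end{gather*}
They are bounded, continuous and permutation invariant, and $(\partial_t-\cL)\cS=q$. The role of $V$ is to cancel $q$ in tangent directions. Indeed, let $h$ be tangent at $\bar x$. Since $v_0=0$, \eqref{veq} shows that near $\bar x$,
\[
 (\partial_t-\cL)V[h]=\int_0^t(\partial_\ell-\cL)\frac{|v_\ell|^2}{\ell+\eta}\,d\ell
 \le-q[h]+\int_0^t\frac{2v_\ell\cdot Fh}{\ell+\eta}\,d\ell .
\]
The last integral is $\les\theta^2\sqrt t\,|h|_x^2\le|h|_x^2$. Thus, near $\bar x$,
\begin{equation}\label{tmp.c}
 (\partial_t-\cL)(\cS+V)[h]\les|h|_x^2 .
\end{equation}

Next let $x_i=x_j=y$ with $i\ne j$, and let $h=e_i-e_j$ and $f=\phi^i-\phi^j$. By Lemma \ref{lem.sym},
\[
 v_\ell=\nabla(h\cdot U_\ell)=\int_0^\ell\nabla P_uf\,du .
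\]
Hardy's inequality, the substitution $r=s+u$ and \eqref{LP} give
\[
 \cS(t,x)[h]\le4\,\E\int_0^t\int_0^{t-s}|\nabla P_uf(X_s)|^2\,du\,ds\le4\int_0^t\E f(X_r)^2\,dr .
\]
Both $X^i_r$ and $X^j_r$ are within $\zeta=r+|W^i_r|+|W^j_r|$ of $y$, so $|f(X_r)|\le w(y)e^{\theta\zeta}(2+\theta^2\zeta)$. Hence $\E f(X_r)^2\les w(y)^2(1+\theta^4r)\les w(y)^2$. Together with (i), this yields
\begin{equation}\label{tmp.b}
 (\cS+V)(t,x)[e_i-e_j]\les t\,w(y)^2 .
\end{equation}
By \eqref{wbounds}, \eqref{tmp.c} and \eqref{tmp.b}, Lemma \ref{lem.max} applies to
\[
 Q[h]=(\cS+V)[h]-Kte^{4\theta^2t}|h|_x^2
\]
with an absolute constant $K$. Since $V\ge0$, we get $\cS(2L,x)[h]\les L|h|_x^2$ for all $x$ and $h$. Letting $\eta\downarrow0$ proves (ii).

\smallskip
(iii) Let $\tau$ be the first time after $s$ at which two particles coincide. At a point without ties every $h$ is tangent. So \eqref{veq}, It\^o's formula and the continuity of $\nabla U$ give
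\[
 \nabla U_\ell(X_s)h=\E_s\Big[\nabla U_{s+\ell-\tau}(X_\tau)h\,\one_{\{\tau<s+\ell\}}
 +\int_s^{\tau\wedge(s+\ell)}F(X_r)h\,dr\Big].
\]
Put $H=\sup_{r\le s+\ell}|h|_{X_r}$. By \eqref{wbounds} and Minkowski's inequality, $\|H\|_4\les|h|_x$. Using (i) and the Cauchy--Schwarz inequality, we obtain
\[
 \E|\nabla U_\ell(X_s)h|^2\les\big(\ell\,\PP(\tau<s+\ell)^{1/2}+\theta^4\ell^2\big)|h|_x^2 .
\]
Finally, Lemma \ref{lem.hit} with $\gamma=1/4$ gives $\PP(\tau<s+\ell)\les N^2(\ell/s)^{1/4}$.
\end{proof}

\section{Analysis of the flow}\label{sec.flow}

We keep the notation of Section \ref{sec.analytic}.

\begin{theorem}\label{thm.weighted}
There is an absolute constant $C_0\ge1$ such that, with $K_t=2e^{C_0(\theta^2+\log N)t}$,
\begin{equation}\label{wstab}
 \|\psi(X_t(x))-\psi(X_t(y))\|_2\le K_t|\psi(x)-\psi(y)|
 \quad\text{for all }x,y\in\R^N,\ t\ge0 .
\end{equation}
\end{theorem}

The main work is the following estimate for the derivative of the flow on a short interval. Let $n$ be the smallest integer with $n\ge\theta^2+\log N$.

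\begin{proposition}\label{prop.short}
There is an absolute constant $c_0\in(0,1/2]$ with the following property. Let $x,h\in\R^N$ and $X=X(x)$, let $D$ be as in Lemma \ref{lem.D}, and put $Z^i_t=w(X^i_t)D^i_t$. Then $\|Z_t\|_2\le2|h|_x$ for all $t\le c_0/n$.
\end{proposition}
\begin{proof}
Put $T=c_0/n$, so that $2T\le\theta^{-2}$. Define
\[
 M=\sup_{t\le T}\|Z_t\|_2,\qquad
 \Gamma=\sqrt n\,M+\sup_{0\le s<t\le T}\frac{\|Z_t-Z_s\|_2}{(t-s)^{1/2}} .
\]
Both numbers are finite by Lemma \ref{lem.D}. Note that $|Z_t|=|D_t|_{X_t}$.

\smallskip
\emph{Step 1: two elementary relations.} The Markov property gives
\[
 \E_r\psi(X_{r+\ell}(x))=\psi(X_r(x))+U_\ell(X_r(x)).
\]
Differentiating in the direction $h$, in $L_2(\Omega)$, we get
\begin{equation}\label{condinc}
 \E_r(Z_{r+\ell}-Z_r)=\nabla U_\ell(X_r)D_r .
\end{equation}
Next, for $u\le r\le T$,
\[
 w(X^i_r)(D^i_r-D^i_u)=Z^i_r-Z^i_u-\big(w(X^i_r)-w(X^i_u)\big)D^i_u .
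\]
By \eqref{weight} and \eqref{wbounds}, $\E_u|w(X^i_r)-w(X^i_u)|^2\les\theta^2(r-u)w(X^i_u)^2$. Since $\theta^2\le n$, the $L_2(\Omega)$-norm of $|D_r-D_u|_{X_r}$ is $\les(r-u)^{1/2}\Gamma$. Theorem \ref{thm.U}(i) then gives
\begin{equation}\label{freeze}
 \|\nabla U_\ell(X_r)(D_r-D_u)\|_2^2\les\ell\,(r-u)\,\Gamma^2\quad\text{for }\ell\le\theta^{-4}.
\end{equation}

\smallskip
\emph{Step 2: sewing.} Fix $0\le s<t\le T$, put $\delta=t-s$, and apply Lemma \ref{lem.sew} on $[s,t]$. The martingale part of $Z^i$ is $\int w'(X^i)D^i\,dW^i$. The martingale part of $Z$ therefore contributes at most $\theta\sqrt\delta\,M$ to $\sigma(\ell)$. The remaining part is continuous and has square integrable variation. Its contribution to $\sigma(\ell)^2$ is at most the expectation of its variation times its modulus of continuity at $\ell$, which tends to zero. Hence
\[
 \limsup_{\ell\to0}\sigma(\ell)\le\sqrt{n\delta}\,M .
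\]
In the integral which defines $\mu(\ell)$, we use \eqref{condinc} for $r\in[s,t-\ell]$. The other values of $r$ which contribute form a set of measure at most $2\ell$. For these, \eqref{condinc} with a shorter increment and Theorem \ref{thm.U}(i) bound the norm by a multiple of $\rho(\ell)M$. Thus, for $\ell\le2\delta$,
\[
 \mu(\ell)\les\rho(\ell)M+m(\ell),\qquad
 m(\ell)^2:=\frac1\ell\int_s^t\|\nabla U_\ell(X_r)D_r\|_2^2\,dr .
\]
Since $\int_0^{2\delta}\rho(\ell)\,d\ell/\ell\les\sqrt{n\delta}$, we arrive at
\begin{equation}\label{sewn}
 \|Z_t-Z_s\|_2\les\sqrt{n\delta}\,M+\int_0^{2\delta}m(\ell)\frac{d\ell}\ell .
\end{equation}
We split the last integral at $L=\delta/n^2$ and at $e^{-16n}L$. Note that $2L\le\theta^{-4}$.

\smallskip
\emph{Step 3: large scales.} By Theorem \ref{thm.U}(i), $m(\ell)\les\sqrt\delta\,(1+\theta^2\sqrt\ell)M$. Hence
\begin{equation}\label{large}
 \int_L^{2\delta}m(\ell)\frac{d\ell}\ell
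 \les\sqrt\delta\,\big(\log(2n^2)+\theta^2\sqrt\delta\big)M\les\sqrt{n\delta}\,M .
\end{equation}

\smallskip
\emph{Step 4: intermediate scales.} Divide $[s,t]$ into $n^2$ blocks $[u,u+L]$. On each block write $D_r=D_u+(D_r-D_u)$. We apply the Markov property at $u$ and Theorem \ref{thm.U}(ii) to the first term, and \eqref{freeze} to the second. This gives
\[
 \int_u^{u+L}\int_{e^{-16n}L}^L\|\nabla U_\ell(X_r)D_r\|_2^2\,\frac{d\ell}{\ell^2}\,dr
 \les LM^2+nL^2\Gamma^2 .
\]
We sum over the blocks and use the Cauchy--Schwarz inequality for the measure $d\ell/\ell$, whose mass here is $16n$. Since $n^2L=\delta$, we obtain
\begin{equation}\label{middle}
 \int_{e^{-16n}L}^Lm(\ell)\frac{d\ell}\ell
 \les\sqrt n\,\big(\delta M^2+n\delta L\Gamma^2\big)^{1/2}
 \le\sqrt{n\delta}\,M+\delta\,\Gamma .
\end{equation}

\smallskip
\emph{Step 5: small scales.} Let $\ell=\eps\delta\le e^{-16n}L$, so that $\eps\le e^{-16n}$. By Theorem \ref{thm.U}(i), the times $r\le s+\sqrt\eps\,\delta$ contribute $\les\sqrt\eps\,\delta M^2$ to $m(\ell)^2$. For the other times put $u=r-\sqrt\eps\,\delta$, and again write $D_r=D_u+(D_r-D_u)$. The Markov property at $u$, Theorem \ref{thm.U}(iii) and \eqref{freeze} give
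\[
 \ell^{-1}\|\nabla U_\ell(X_r)D_r\|_2^2
 \les(N\eps^{1/16}+\theta^4\eps\delta)M^2+\sqrt\eps\,\delta\,\Gamma^2 .
\]
We have $N\le e^n$ and $\theta^4\delta\le n\le e^n$. Hence $m(\ell)\les\eps^{1/32}(e^{n/2}\sqrt\delta\,M+\delta\Gamma)$, and
\begin{equation}\label{small}
 \int_0^{e^{-16n}L}m(\ell)\frac{d\ell}\ell\les\sqrt\delta\,M+\delta\,\Gamma .
\end{equation}

\smallskip
\emph{Step 6: conclusion.} By \eqref{sewn}--\eqref{small}, there is an absolute constant $C_1$ such that
\[
 \Gamma\le C_1\sqrt n\,M+C_1\sqrt T\,\Gamma .
\]
Choose $c_0\le1/2$ with $C_1\sqrt{c_0}\le1/4$. Then $\Gamma\le2C_1\sqrt n\,M$. Therefore $M\le|h|_x+\sqrt T\,\Gamma\le|h|_x+M/2$, which proves the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.weighted}]
Let $t\le c_0/n$. By Lemma \ref{lem.D}, the map $\lambda\mapsto\psi(X_t(x+\lambda(y-x)))$ is differentiable with values in $L_2(\Omega)$. Proposition \ref{prop.short}, the mean value inequality and \eqref{wbounds} give
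\[
 \|\psi(X_t(x))-\psi(X_t(y))\|_2
 \le2\max_{0\le\lambda\le1}|y-x|_{x+\lambda(y-x)}
 \le2e^{\theta|x-y|}|\psi(x)-\psi(y)| .
\]
The map $\psi$ is a bi-Lipschitz bijection of $\R^N$. Subdividing the segment from $\psi(x)$ to $\psi(y)$ into short pieces therefore removes the factor $e^{\theta|x-y|}$. By pathwise uniqueness for the finite system and the independence of Brownian increments, we can iterate this bound over intervals of length $c_0/n$. For general $t$ we obtain the constant $2^{1+nt/c_0}$, and $n\le2(\theta^2+\log N)$.
\end{proof}

The classical telescoping argument for one-step methods turns \eqref{wstab} into a bound for perturbations of the drift.

\begin{proposition}\label{prop.pert}
Let $Y_t=x+\int_0^t\beta_s\,ds+W_t$ in $\R^N$, where $\beta$ is progressive and $|\beta^i|\le1$ for all $i$. Then
\[
 \E|\psi(Y_t)-\psi(X_t(x))|\le K_t\int_0^t\E|\beta_s-b(Y_s)|_{Y_s}\,ds .
\]
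\end{proposition}
\begin{proof}
Let $t_k=kt/m$ for $0\le k\le m$. Let $Y^k$ be the solution of the finite system on $[t_k,t]$ which starts from $Y_{t_k}$ and is driven by $W$. Then $Y^0_t=X_t(x)$ and $Y^m_t=Y_t$. Applying \eqref{wstab} conditionally on $\cF_{t_{k+1}}$ to $Y^k$ and $Y^{k+1}$, we get
\[
 \E|\psi(Y_t)-\psi(X_t(x))|\le K_t\sum_{k<m}\E\big|\psi(Y_{t_{k+1}})-\psi(Y^k_{t_{k+1}})\big| .
\]
By the mean value theorem, the $i$-th coordinate of the last difference is
\[
 w(\xi^{k,i})\int_{t_k}^{t_{k+1}}\big(\beta^i_s-b^i(Y^k_s)\big)\,ds ,
\]
where $\xi^{k,i}$ lies between $Y^i_{t_{k+1}}$ and $Y^{k,i}_{t_{k+1}}$. On $[t_k,t_{k+1}]$, the coordinates of $Y$ and $Y^k$ differ by at most $2t/m$. Fix $s\in(0,t)$, choose $k$ with $s\in[t_k,t_{k+1})$, and let $m\to\infty$. Then $\xi^{k,i}\to Y^i_s$. By Lemma \ref{lem.hit}, $Y_s$ almost surely has no ties, and so $b(Y^k_s)=b(Y_s)$ for all large $m$. The claim follows by bounded convergence.
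\end{proof}

\section{Proof of the main results}\label{sec.proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.stab}]
Take $w\equiv1$ and $\theta=1$ in Theorem \ref{thm.weighted}, and note that $1+\log N\le3\log N$. The dependence on $G$ follows by scaling.
\end{proof}

We return to the infinite system. By a shift of labels and ranks, the results of Section \ref{sec.flow} apply to the index set $I_R$. We denote the drift of this finite system by $b$. Every solution of \eqref{sde}, finite or infinite, satisfies
\begin{equation}\label{tube}
 |X^j_t-x_j-W^j_t|\le t .
\end{equation}

\begin{proposition}\label{prop.trunc}
Assume Conditions $\mathfrak A$ and $\mathfrak B$, and let $T\ge1$. There is $c=c(T)>0$ such that, for every $i\in I$, the following holds for all sufficiently large $R$. If $J$ is an interval with $I_R\subset J\subset I$, and $X$ is any solution of \eqref{sde} with index set $J$, then \eqref{trunc} holds.
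\end{proposition}
\begin{proof}
Let $A$ be the event that $\sup_{t\le T}|W^j_t|\ge|x_j|/2$ for some $j\in J\setminus I_R$. Then
\begin{equation}\label{PA}
 \PP(A)\le2\sum_{|x_j|>R}e^{-x_j^2/(8T)}\le2e^{-R^2/(16T)}\sum_{j\in I}e^{-x_j^2/(16T)} .
\end{equation}
Let $R\ge4T$. Outside $A$, \eqref{tube} shows that the particles with labels above $I_R$ stay above $R/4$ until time $T$, and those with labels below $I_R$ stay below $-R/4$. These labels then do not contribute to the rank \eqref{rank} of any particle $k\in I_R$ which lies in $[-R/4,R/4]$. Put $Y=(X^k)_{k\in I_R}$ and $\beta^k_s=g_{r_k(X_s)}$. We have shown that
\begin{equation}\label{agree}
 \beta^k_s=b^k(Y_s)\quad\text{outside $A$, whenever }|Y^k_s|\le R/4\text{ and }s\le T.
\end{equation}

We choose
\[
 \kappa=\frac1{16C_0T},\qquad\theta=\kappa R,\qquad
 w(y)=e^{-\theta R/4}+\frac1{\cosh(\theta y)} .
\]
For large $R$ we have $\theta\ge1$, and \eqref{weight} holds. Moreover, $w\le2$ everywhere, and $w(y)\le3e^{-\kappa R^2/4}$ for $|y|\ge R/4$. By \eqref{agree},
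\[
 \E|\beta_s-b(Y_s)|_{Y_s}\les N_R^{1/2}\big(e^{-\kappa R^2/4}+\PP(A)\big).
\]
On the other hand, $K_T=2e^{\kappa R^2/16}N_R^{C_0T}$. Since $\kappa\le1/(16T)$, Proposition \ref{prop.pert}, \eqref{PA} and \eqref{NR} give, for large $R$,
\begin{equation}\label{psierr}
 \sup_{t\le T}\E|\psi(Y_t)-\psi(X^R_t)|\le e^{-\kappa R^2/8}.
\end{equation}

Now let $R\ge32(|x_i|+T)$. If $\sup_{t\le T}|W^i_t|\le R/32$, then both $X^i$ and $X^{R,i}$ stay in $[-R/16,R/16]$, where $w\ge e^{-\kappa R^2/16}$. The opposite event has probability at most $2e^{-R^2/(2048T)}$, and $|X^i_t-X^{R,i}_t|\le2T$ in any case. Hence \eqref{psierr} gives
\[
 \sup_{t\le T}\E|X^i_t-X^{R,i}_t|\le e^{-\kappa R^2/16}+4Te^{-R^2/(2048T)} .
\]
Finally, the function $f=X^i-X^{R,i}$ is $2$-Lipschitz and vanishes at zero. Therefore $\sup_{[0,T]}|f|^2\le4\int_0^T|f(t)|\,dt$, and \eqref{trunc} follows. None of the thresholds for $R$ depends on $J$ or on the solution.
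\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm.main}]
(i) \emph{Uniqueness.} By Proposition \ref{prop.trunc} with $J=I$, every solution satisfies \eqref{trunc}. It is therefore the limit of the processes $X^R$, which are fixed adapted functionals of $W$. Hence every solution is strong, and both pathwise uniqueness and uniqueness in law hold.

\emph{Existence.} Apply Proposition \ref{prop.trunc} with $J=I_{R+1}$ and $R\in\mathbb N$. The bounds are summable in $R$. So for each $i$, the processes $X^{R,i}$ converge almost surely, locally uniformly in time, to a process $X^i$ adapted to the completed filtration of $W$. The process $X^i-W^i$ is $1$-Lipschitz. By Lemma \ref{lem.hit} and Fubini's theorem, almost surely the coordinates of $X_t$ are distinct for almost every $t$.

Fix $T>0$ and $i\in I$. By Condition $\mathfrak B$ and the Borel--Cantelli lemma, almost surely $\sup_{t\le T}|W^j_t|<|x_j|/2$ for all but finitely many $j$. Also $x_j\to\pm\infty$ as $j\to\pm\infty$ in $I$. By \eqref{tube}, there is a random finite set of labels, not depending on $R$ or on $t\le T$, outside which no label contributes to $r_i(X_t)$ or to $r_i(X^R_t)$. So $r_i(X_t)$ is defined. Whenever $X_t$ has no ties, $r_i(X^R_t)=r_i(X_t)$ for all large $R$. By bounded convergence, $X$ solves \eqref{sde}.

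\smallskip
(ii) Suppose that $\sum_je^{-\alpha x_j^2}=\infty$ for some $\alpha>0$, and that a solution exists. By symmetry we may assume that the sum over $j\ge j_0$ diverges, for some $j_0\in I$. Fix $t>1/(2\alpha)$ and $K\in\mathbb N$. The $x_j$ with $j\ge j_0$ are bounded below, so the Gaussian tail satisfies
\[
 \PP(x_j+W^j_t+t<-K)\ge c'e^{-\alpha x_j^2}\quad\text{for }j\ge j_0,
\]
with $c'>0$ independent of $j$. These events are independent. By the second Borel--Cantelli lemma and \eqref{tube}, $\liminf_{j\to\infty}X^j_t=-\infty$ almost surely. Then no rank $r_i(X_t)$ is defined. Since this holds for every $t>1/(2\alpha)$, Fubini's theorem gives a contradiction.
\end{proof}

\section{Application: simulation of the infinite system}\label{sec.app}

In a fixed dimension, the Euler--Maruyama scheme for a bounded measurable drift has strong order arbitrarily close to $1/2$; see \cite{DGL,LL}. To simulate \eqref{sde}, the dimension has to grow as the step size decreases, and Proposition \ref{prop.pert} provides the necessary control.

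Assume Conditions $\mathfrak A$ and $\mathfrak B$, fix $T>0$, and let $c$ be as in Theorem \ref{thm.main}. For a step size $\eta\in(0,1)$ put $R=(c^{-1}\log(1/\eta))^{1/2}$ and $k_\eta(t)=\eta\lfloor t/\eta\rfloor$. With $b$ the drift of the finite system on $I_R$, we consider the scheme
\[
 dY^i_t=b^i(Y_{k_\eta(t)})\,dt+dW^i_t,\quad Y^i_0=x_i,\quad i\in I_R .
\]
Each step requires one sorting of $N_R$ numbers. By \eqref{NR}, $N_R=\eta^{-o(1)}$, so the total cost is $\eta^{-1-o(1)}$.

\begin{theorem}
Let $X$ be the solution of \eqref{sde}. For every $i\in I$ and $\gamma\in(0,1/2)$,
\[
 \sup_{t\le T}\E|X^i_t-Y^i_t|\le\eta^\gamma\quad\text{for all sufficiently small }\eta .
\]
\end{theorem}
\begin{proof}
By \eqref{trunc}, $\E|X^i_t-X^{R,i}_t|\le\eta$. Proposition \ref{prop.pert} with $w\equiv1$ and $\theta=1$ gives
\[
 \E|Y_t-X^R_t|\le2N_R^{3C_0T}\int_0^T\E|b(Y_{k_\eta(s)})-b(Y_s)|\,ds .
\]
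The difference in the integrand has norm at most $2N_R^{1/2}$. It vanishes unless two coordinates of $Y$ coincide at some time in $[k_\eta(s),s]$. Let $\gamma<\gamma'<1/2$. By Lemma \ref{lem.hit}, for $s\ge\eta$ this event has probability at most $C_{\gamma',T}N_R^2(\eta/k_\eta(s))^{\gamma'}$. Integrating in $s$, we find
\[
 \E|Y_t-X^R_t|\le C_{\gamma',T}\,N_R^{3C_0T+5/2}\,\eta^{\gamma'}=\eta^{\gamma'-o(1)} ,
\]
which completes the proof.
\end{proof}

\end{document}
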